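\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\GN}{\mathcal{G}_N}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\numberwithin{equation}{section}

\title{Spatial Gibbs random graphs via geodesics to a single vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

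\begin{abstract}
Spatial Gibbs random graphs describe networks on a line in which short routes are rewarded and long edges are expensive. Mourrat and Valesin found the growth exponent of their $\ell^p$-average path length, except in certain windows of the critical regime. We give short, self-contained proofs of their two theorems, based on following geodesics towards one well-chosen vertex. The argument also determines the exponent inside the missing windows. It shows that the value conjectured there is correct for the diameter, and fails on part of the range for every finite $p$.

\medskip

\noindent \textsc{MSC 2020: 82C22; 05C80}

\medskip

\noindent \textsc{Keywords:} spatial random graph, Gibbs measure, long-range percolation, phase transition.
\end{abstract}

\maketitle

\section{Introduction}

In a network that occupies physical space, a long link shortens many routes but is costly to build. Mourrat and Valesin \cite{MV} proposed a random graph governed by this competition, and computed the size of its typical distances. Their proof uses a renewal analysis of cutpoints away from criticality, and three nested recursions in the critical case. The purpose of this paper is to replace each of these by one short deterministic lemma.

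\smallskip

We first recall the model. For $N\ge2$, let $V_N=\{0,\ldots,N-1\}$. A pair $e=\{x,y\}$ of distinct vertices has length $|e|=|x-y|$, and is called a \emph{ground edge} if $|e|=1$. Let $\mathscr G_N$ be the set of graphs on $V_N$ that contain all the ground edges. For $g\in\mathscr G_N$, we write $E(g)$ for the edge set and $\dist_g$ for the graph distance. Given $p\in[1,\infty]$ and $\ga>0$, the \emph{average path length} and the \emph{cost} of $g$ are
\[
\HH_p(g)=\Big(\frac1{N^2}\sum_{x,y\in V_N}\dist_g(x,y)^p\Big)^{1/p},
\qquad
\C_\ga(g)=\sum_{e\in E(g),\,|e|>1}|e|^\ga,
\]
with $\HH_\infty(g)$ equal to the diameter. Under the reference measure $\P_\ga$, the random graph $\GN\in\mathscr G_N$ contains each pair $e$ with $|e|>1$ independently with probability $\exp(-|e|^\ga)$. For $b\in\R$, the Gibbs measure is
\[
\P^{b,p}_\ga[\GN=g]=\frac1Z\exp\big(-N^b\,\HH_p(g)\big)\,\P_\ga[\GN=g],
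\]
where $Z=Z^{b,p}_{\ga,N}$ is the normalizing constant. We say that $\HH_p$ \emph{has exponent}~$\al$ if, for every $\eps>0$,
\[
\lim_{N\to\infty}\P^{b,p}_\ga\left[\left|\frac{\log\HH_p(\GN)}{\log N}-\al\right|>\eps\right]=0.
\]

The first result is \cite[Theorem~1.1]{MV}.

\begin{theorem}\label{t.off}
Let $\ga\ne1$, $b\in\R$ and $p\in[1,\infty]$. Then $\HH_p$ has exponent
\[
\al(\ga,b)=
\begin{cases}
\big(\frac{1-b}{2-\ga}\wedge1\big)\vee0&\text{if }\ga<1,\\[4pt]
\big(\frac{\ga-b}{\ga}\wedge1\big)\vee0&\text{if }\ga>1.
\end{cases}
\]
\end{theorem}

The proof rests on a double counting. If $\HH_1$ is small, then half of the vertices are joined to one vertex by short paths. These paths must use long edges, and an edge can appear near the start of only a limited number of them. This bounds the total cost of the long edges from below, for $\ga<1$ and $\ga>1$ at once. Chebyshev's inequality then shows that such a cost is unlikely.

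\smallskip

We turn to the critical case $\ga=1$. For an integer $k\ge1$, set
\[
\theta(k,p)=\frac{kp}{k+p}\wedge1,\qquad h_*(k,p)=\frac{1-\theta(k,p)}{k(k+1)},
\]
with $\theta(k,\infty)=1$.

\begin{theorem}\label{t.crit}
Let $\ga=1$, $p\in[1,\infty]$ and $k\ge1$. If
\[
\frac{k-1}k+h_*(k,p)<b<\frac k{k+1},
\]
then $\HH_p$ has exponent $\frac1{k+1}$. It has exponent $1$ if $b<0$, and exponent $0$ if $b\ge1$.
\end{theorem}

In \cite[Theorem~1.2]{MV}, the first assertion is proved with $h_*$ replaced by
\[
h(k,p)=\frac1{k(k+1)}\Big(\Big(1-\frac{kp}{k+2p}\Big)\vee0\Big),
\]
where $\frac{kp}{k+2p}$ means $\frac k2$ if $p=\infty$. Since $h_*\le h$, Theorem~\ref{t.crit} contains that result.

The key step is to show that, if a ball of radius $R$ contains most vertices, then a set of only $O(R^k)$ edges passes $k$ times over most vertices. The total length of such a set is about $kN$, so it is present with probability about $e^{-kN}$. Because the set is small, a union bound over its possible values suffices.

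It was conjectured in \cite[Remark~1.3]{MV} that $h$ can be replaced by $0$. Theorem~\ref{t.crit} confirms this whenever $\theta(k,p)=1$, and in particular for $p=\infty$. One more construction disproves it in all other cases, which include $k=1$ for every finite $p$.

\begin{theorem}\label{t.window}
Let $\ga=1$, and let $k\ge1$ and $p\in[1,\infty)$ satisfy $\theta(k,p)<1$. If
\[
\frac{k-1}k<b\le\frac{k-1}k+h_*(k,p),
\]
then $\HH_p$ has exponent
\[
\frac1k-\frac1{1-\theta(k,p)}\Big(b-\frac{k-1}k\Big).
\]
\end{theorem}

The case $k=p=1$ explains the phenomenon. One layer of edges of length $\sqrt N$ costs about $N$ and gives $\HH_1$ of order $\sqrt N$. Omitting the layer over the last $m$ vertices saves $m$, and increases $\HH_1$ by an amount of order $m^2/N$. The best choice is $m$ of order $N^{1-b}$, and the resulting increase $N^{1-2b}$ dominates $\sqrt N$ when $b<\frac14$.

\begin{remark}
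Together, the theorems cover all parameters except $\ga=1$ and $b=\frac{k-1}k$, $k\ge1$, which are also excluded in \cite{MV}. At such a point, the left and right limits of the exponent differ exactly when $\theta(k,p)=1$. There are thus infinitely many jumps for $p>1$, as shown in \cite{MV}, and none for $p=1$.
\end{remark}

We end with earlier work and what we take from it. The hierarchical graphs of Lemma~\ref{l.hier} and the reduction to estimates under $\P_\ga$ come from \cite{MV}. So does the exponential moment bound for long edges, which is used there for $\ga=1$. For $\ga\ne1$, the proof in \cite{MV} develops the cutpoint method of Benjamini and Berger \cite{BB}. We need neither cutpoints nor large deviations for sums with stretched exponential tails. The price is a logarithmic factor in Proposition~\ref{p.upper}, which does not affect the theorem.

For $\ga=1$, the idea of finding layers one at a time, by cutting the line at the endpoints of the edges already found, is ``Level~3'' of \cite[Section~3.2]{MV}. We replace Levels~1 and~2 by the choice of two extreme geodesics in each piece. We also use a union bound where \cite{MV} discards the edges below a length threshold, and this is what improves $h$ to $h_*$. The later paper of Endo and Valesin \cite{EV}, on local limits of the model, quotes the theorems of \cite{MV} and lists the critical windows as open.

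The deterministic trade-off between total edge length and graph radius on the line has been studied for geometric spanners by Agarwal, Wang and Yin \cite{AWY} and by Dinitz, Elkin and Solomon \cite{DES}. Counting the edges that pass over a vertex is a tool in that literature as well. The bounds of \cite{DES} hold up to constant factors, whereas the critical case requires the exact leading term $kN$. None of the cited results is used in our proofs.

\medskip

\noindent\textbf{Organization of the paper.} Section~\ref{s.off} treats $\ga\ne1$. Section~\ref{s.crit} treats $\ga=1$, and borrows only Lemma~\ref{l.hier} from Section~\ref{s.off}.

\smallskip

\noindent\textbf{Terminology and elementary bounds.} The constants $c,C\in(0,\infty)$ do not depend on $N$ and may change from line to line. We write $B_g(o,R)=\{x:\dist_g(o,x)\le R\}$, and abbreviate $\HH_p(\GN)$ to $\HH_p$. Note that $\frac12\le\HH_1\le\HH_p\le\HH_\infty\le N$.

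Adding edges cannot increase $\HH_p$, and $\P_\ga[E(g)\subseteq E(\GN)]=\exp(-\C_\ga(g))$. Hence
\begin{equation}\label{e.Z}
Z\ge\exp\big(-N^b\HH_p(g)-\C_\ga(g)\big)\qquad\text{for every }g\in\mathscr G_N.
\end{equation}
By the definition of the Gibbs measure, for $0\le s<t\le\infty$,
\begin{equation}\label{e.gibbs}
\P^{b,p}_\ga[s<\HH_p\le t]\le Z^{-1}\exp(-N^bs)\,\P_\ga[\HH_p\le t].
\end{equation}
Finally, if $p<\infty$, then some vertex $o$ satisfies $\frac1N\sum_x\dist_g(o,x)^p\le\HH_p(g)^p$. For this vertex and every $R>0$, Chebyshev's inequality gives
\begin{equation}\label{e.ball}
|B_g(o,R)|\ge N-N\big(\HH_p(g)/R\big)^p.
\end{equation}

\section{\texorpdfstring{Case $\ga\ne1$}{The non-critical case}}\label{s.off}

In this section we prove Theorem~\ref{t.off}. For $a\in[0,1]$, let
\[
I(a)=\begin{cases}1-a(1-\ga)&\text{if }\ga<1,\\ \ga-a(\ga-1)&\text{if }\ga>1.\end{cases}
\]
This function is positive and strictly decreasing. We show that reducing the average path length to $N^a$ costs about $N^{I(a)}$, and then balance this cost against $N^{b+a}$.

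\subsection{Lower bounds}

All our lower bounds on $Z$ use the following graphs.

\begin{lemma}[hierarchies]\label{l.hier}
Let $1=\ell_0<\ell_1<\cdots<\ell_m$ be integers, each dividing the next. Let $g\in\mathscr G_N$ have as edges all pairs $\{i\ell_j,(i+1)\ell_j\}\subseteq V_N$. Then, for every $\ga>0$,
\[
\C_\ga(g)\le N\sum_{j=1}^m\ell_j^{\ga-1},
\qquad
\max_x\dist_g(0,x)\le\sum_{j=0}^{m-1}\frac{\ell_{j+1}}{\ell_j}+\frac N{\ell_m}.
\]
\end{lemma}

\begin{proof}
There are at most $N/\ell_j$ edges of length $\ell_j$. Starting from $x$, for $j=0,\ldots,m-1$ in turn, move left by steps $\ell_j$ until a multiple of $\ell_{j+1}$ is reached. Then move to $0$ by steps $\ell_m$.
\end{proof}

\begin{proposition}\label{p.lower}
For $\ga\ne1$ and $a\in[0,1]$, we have
\[
Z\ge\exp\big(-CN^{b+a}\log N-CN^{I(a)}\big).
\]
\end{proposition}

\begin{proof}
We apply Lemma~\ref{l.hier}. If $\ga<1$, the scales are $1$ and the powers of $2$ in $[N^a,2N]$. If $\ga>1$, they are the powers of $2$ in $[1,N^{1-a}]$. In both cases the diameter is at most $C(N^a+\log N)$. The bound on the cost is a geometric sum, at most $CN\cdot N^{a(\ga-1)}$ in the first case and $CN\cdot N^{(1-a)(\ga-1)}$ in the second. Each of these equals $CN^{I(a)}$, and we conclude by \eqref{e.Z}.
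\end{proof}

\subsection{Upper bounds}

Let $\lambda=(4\log N)^{1/\ga}>1$. We call an edge \emph{long} if $|e|>\lambda$, and denote by $W(g)$ the sum of $|e|^\ga$ over the long edges of $g$.

\begin{proposition}\label{p.upper}
For $\ga\ne1$, $a\in(0,1)$ and $N$ large,
\[
\P_\ga[\HH_1\le N^a]\le\exp\big(-cN^{I(a)}/\lambda\big).
\]
\end{proposition}

The geometric content of the proposition is the next lemma.

\begin{lemma}[cost of a large ball]\label{l.count}
Let $R\ge1$ and let $\ell$ be an integer with $2\lambda R\le\ell\le N/8$. If $|B_g(o,R)|\ge N/2$ for some vertex $o$, then
\[
W(g)\ge2^{-\ga-4}\,N\ell^{\ga-1}\,(1\wedge R^{1-\ga}).
\]
\end{lemma}

\begin{proof}
At least $N/2-2\ell\ge N/4$ vertices $x\in B_g(o,R)$ satisfy $|x-o|\ge\ell$. For each of them, follow a geodesic from $x$ to $o$, and stop at the first vertex $y$ with $|y-x|\ge\ell$. The resulting path $\pi_x$ has at most $R$ edges, of total length at least $\ell$. Its long edges therefore have total length at least $\ell-\lambda R\ge\ell/2$. By subadditivity of $t\mapsto t^\ga$ if $\ga<1$, and by Jensen's inequality if $\ga>1$,
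\[
\sum_{e\in\pi_x,\ e\text{ long}}|e|^\ga\ge(\ell/2)^\ga\,(1\wedge R^{1-\ga}).
\]
Every edge of $\pi_x$ has an endpoint $z$ with $|z-x|<\ell$, so a given edge lies on at most $4\ell$ of the paths. Summing over $x$ and dividing by $4\ell$ gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.upper}]
Suppose that $\HH_1(g)\le N^a$, and let $R=2N^a$. By \eqref{e.ball}, some ball of radius $R$ has at least $N/2$ vertices. For $N$ large, Lemma~\ref{l.count} applies with $\ell=\lceil2\lambda R\rceil$ and with $\ell=\lfloor N/8\rfloor$. Using the first value if $\ga<1$ and the second if $\ga>1$, we get
\[
W(g)\ge\begin{cases}cN(\lambda R)^{\ga-1}&\text{if }\ga<1,\\ cN^\ga R^{1-\ga}&\text{if }\ga>1.\end{cases}
\]
In both cases $W(g)\ge cN^{I(a)}/\lambda$. On the other hand, independence and the choice of $\lambda$ give
\[
\E_\ga\big[\exp(W(\GN)/2)\big]\le\prod_{|e|>\lambda}\big(1+\exp(-|e|^\ga/2)\big)\le(1+N^{-2})^{N^2}\le3.
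\]
Chebyshev's inequality completes the proof.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{t.off}]
The number $\al=\al(\ga,b)$ is the solution of the affine equation $b+a=I(a)$, truncated to $[0,1]$. Thus $b+\al\ge I(\al)>0$ if $\al<1$, and $b+\al\le I(\al)$ if $\al>0$. Since $\frac12\le\HH_p\le N$, the upper tail needs to be bounded only when $\al<1$, and the lower tail only when $\al>0$.

If $\al<1$, then \eqref{e.gibbs} and Proposition~\ref{p.lower} with $a=\al$ give
\[
\P^{b,p}_\ga[\HH_p>N^{\al+\eps}]\le\exp\big(-N^{b+\al+\eps}+CN^{b+\al}\log N\big)\longrightarrow0.
\]
If $0<\eps<\al$, we also use $\HH_1\le\HH_p$ and Proposition~\ref{p.upper}, and obtain
\[
\P^{b,p}_\ga[\HH_p\le N^{\al-\eps}]\le\exp\big(-cN^{I(\al-\eps)}/\lambda+CN^{I(\al)}\log N\big)\longrightarrow0,
\]
because $I(\al-\eps)>I(\al)$.
\end{proof}

\section{Critical case}\label{s.crit}

From now on $\ga=1$, and $p\in[1,\infty]$ is fixed. For $k\ge1$ and $\eta\ge0$, let
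\[
f_k(\eta)=1-\theta(k,p)\Big(\frac1k-\eta\Big).
\]
Theorem~\ref{t.crit} follows from the first two parts of the next proposition. The third is needed only for Theorem~\ref{t.window}.

\begin{proposition}\label{p.crit}
For each $k\ge1$, the following hold with a constant $C=C(k)$.
\begin{enumerate}
\item For all $\eta\ge0$ and $N\ge2$,
\[
\P_1[\HH_p\le N^\eta]\le\exp\big(-kN+CN^{f_k(\eta)}\log N\big).
\]
\item For all $b\in\R$ and $N\ge2$,
\[
Z\ge\exp\big(-kN-CN^{b+\frac1{k+1}}\big).
\]
\item If $\theta(k,p)<1$ and $\frac1{k+1}\le\eta<\frac1k$, then for all $b\in\R$ and $N$ large,
\[
Z\ge\exp\big(-kN+N^{f_k(\eta)}-CN^{b+\eta}\big).
\]
\end{enumerate}
\end{proposition}

We deduce it from two deterministic lemmas, proved in Subsection~\ref{ss.det}. An edge $\{u,v\}$ with $u<v$ \emph{covers} the vertices $x$ with $u<x<v$. It thus covers exactly $v-u-1$ vertices.

\begin{lemma}[building layers]\label{l.build}
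For $k\ge1$ and $N\ge2$, there is $g\in\mathscr G_N$ with $\C_1(g)\le(k-1)N$ and $\max_x\dist_g(0,x)\le2kN^{1/k}$.
\end{lemma}

\begin{lemma}[finding layers]\label{l.cover}
Let $g\in\mathscr G_N$, $o\in V_N$ and $R\ge1$. For every integer $k\ge0$, there is a set $F\subseteq E(g)$ with $|F|+1\le(4R+1)^k$ such that every vertex of $B_g(o,R)$, other than $o$ and the endpoints of the edges of $F$, is covered by at least $k$ edges of $F$.
\end{lemma}

\subsection{Proofs of Proposition~\ref{p.crit} and of the theorems}

\begin{proof}[Proof of Proposition~\ref{p.crit}]
(1) If $\eta\ge\frac1k$, then $f_k(\eta)\ge1$ and the bound is trivial for $C\ge k/\log2$. Assume $\eta<\frac1k$. Define $R\ge1$ by $R^{k+p}=N^{1+p\eta}$ if $p<\infty$, and by $R=N^\eta$ if $p=\infty$. Then
\[
R^k=N^{1-\frac{kp}{k+p}(\frac1k-\eta)}\le N^{f_k(\eta)},
\]
where $\frac{kp}{k+p}$ means $k$ if $p=\infty$.

If $\HH_p(g)\le N^\eta$, then some ball of radius $R$ has at least $N-R^k$ vertices. This is \eqref{e.ball} for $p<\infty$, and is obvious for $p=\infty$. Let $M=(5R)^k$. Lemma~\ref{l.cover} provides a set $F\subseteq E(g)$ of at most $M$ edges that covers all but at most $R^k+2M\le3M$ vertices of $V_N$ at least $k$ times. Hence
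\begin{equation}\label{e.F}
|F|\le M\qquad\text{and}\qquad\sum_{e\in F}(|e|-1)\ge kN-3kM.
\end{equation}
At most $N^{2M}$ sets of pairs $F$ satisfy \eqref{e.F}. Each is contained in $E(\GN)$ with $\P_1$-probability at most $\exp(-kN+3kM)$, since ground edges contribute $0$ to the sum. A union bound gives
\[
\P_1[\HH_p\le N^\eta]\le\exp\big(-kN+3kM+2M\log N\big),
\]
and $M\le5^kN^{f_k(\eta)}$.

\smallskip

(2) Apply \eqref{e.Z} to the graph of Lemma~\ref{l.build}, with $k+1$ in place of $k$.

\smallskip

(3) Write $\theta=\theta(k,p)$. Since $\theta<1$, we have $p<\infty$ and $\frac1\theta=\frac1k+\frac1p$, so that $f_k(\eta)=\theta(\eta+\frac1p)\in(0,1)$. Let $m=\lceil N^{f_k(\eta)}\rceil$. On the first $N-m$ vertices, place the graph of Lemma~\ref{l.build} with parameter $k+1$. On the last $m$ vertices, place a translate of the one with parameter $k$. Join the two by the ground edge between them. The resulting graph $g$ satisfies
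\[
\C_1(g)\le k(N-m)+(k-1)m=kN-m
\]
and
\[
\dist_g(0,x)\le CN^{\frac1{k+1}}+Cm^{\frac1k}\,\mathbf 1_{\{x\ge N-m\}}.
\]
By the bound $\dist_g(x,y)\le\dist_g(0,x)+\dist_g(0,y)$ and Minkowski's inequality,
\[
\HH_p(g)\le CN^{\frac1{k+1}}+Cm^{\frac1k}(m/N)^{\frac1p}=CN^{\frac1{k+1}}+Cm^{\frac1\theta}N^{-\frac1p}\le CN^\eta.
\]
We conclude by \eqref{e.Z}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.crit}]
Let $b$ lie in the stated interval, let $\al=\frac1{k+1}$, and take $0<\eps<\al$.

\smallskip

\emph{Lower tail.} We use \eqref{e.gibbs}, part (1) of Proposition~\ref{p.crit} with $k+1$ in place of~$k$, and part (2). Since $f_{k+1}(\al-\eps)<1$ and $b+\al<1$,
\begin{equation}\label{e.lowtail}
\P^{b,p}_1[\HH_p\le N^{\al-\eps}]\le\exp\big(-(k+1)N+kN+o(N)\big)\longrightarrow0.
\end{equation}

\emph{Upper tail.} The function
\begin{equation}\label{e.delta}
\Delta(\eta):=b+\eta-f_k(\eta)=b-\frac{k-1}k-\big(1-\theta(k,p)\big)\Big(\frac1k-\eta\Big)
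\end{equation}
is nondecreasing, and the assumption on $b$ says that $\Delta(\frac1{k+1})>0$. In particular $\Delta(\al+\eps)>0$. By \eqref{e.gibbs} and parts (1) and (2), for every $\eta\ge\al+\eps$,
\begin{align*}
\P^{b,p}_1\big[\tfrac12N^\eta<\HH_p\le N^\eta\big]
&\le\exp\Big(-\tfrac12N^{b+\eta}+CN^{f_k(\eta)}\log N+CN^{b+\frac1{k+1}}\Big)\\
&\le\exp\Big(-N^{b+\eta}\big(\tfrac12-CN^{-\Delta(\al+\eps)}\log N-CN^{-\eps}\big)\Big).
\end{align*}
As $b>0$, this is at most $\exp(-N^\eps/4)$ for $N$ large, uniformly in $\eta$. The event $\{\HH_p>N^{\al+\eps}\}$ is covered by $\lceil\log_2N\rceil$ events of this form, so its probability tends to $0$.

\smallskip

\emph{Extreme values of $b$.} Let $0<\eps<1$. If $b<0$, then $Z\ge\exp(-N^{b+1})$, and part~(1) with $k=1$ gives $\P^{b,p}_1[\HH_p\le N^{1-\eps}]\le\exp(-N+o(N))$. If $b\ge1$, choose $k$ with $\frac1{k+1}<\eps$. Then \eqref{e.gibbs} and part (2) give
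\[
\P^{b,p}_1[\HH_p>N^\eps]\le\exp\big(-N^{b+\eps}+kN+CN^{b+\frac1{k+1}}\big)\longrightarrow0.
\]
In both cases, the other tail is handled by $\frac12\le\HH_p\le N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.window}]
Now the function $\Delta$ in \eqref{e.delta} is strictly increasing, and the announced exponent $\al\in[\frac1{k+1},\frac1k)$ is its zero. The upper tail argument above used only that $b>0$, $\al\ge\frac1{k+1}$ and $\Delta(\al+\eps)>0$, so it still applies.

If $\al=\frac1{k+1}$, then \eqref{e.lowtail} also applies, because $b<\frac k{k+1}$. Otherwise, take $0<\eps<\al-\frac1{k+1}$ and $\eta=\al-\eps/2$. Then $f_k(\eta)>b+\eta$ and $f_k(\eta)>f_k(\al-\eps)$. By \eqref{e.gibbs} and parts (1) and (3) of Proposition~\ref{p.crit},
\[
\P^{b,p}_1[\HH_p\le N^{\al-\eps}]\le\exp\big(CN^{f_k(\al-\eps)}\log N-N^{f_k(\eta)}+CN^{b+\eta}\big)\longrightarrow0.\qedhere
\]
\end{proof}

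\subsection{Proofs of the deterministic lemmas}\label{ss.det}

\begin{proof}[Proof of Lemma~\ref{l.build}]
Apply Lemma~\ref{l.hier} with the scales $1,L,\ldots,L^{k-1}$, where $L=\lceil N^{1/k}\rceil$. The cost is at most $(k-1)N$, and the distances to $0$ are at most $kL$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.cover}]
We argue by induction on $k$, starting with $F=\varnothing$ for $k=0$. Suppose that $F$ works for $k$. Removing from $V_N$ the vertex $o$ and the endpoints of the edges of $F$ leaves at most $2(|F|+1)$ maximal intervals, which we call \emph{gaps}.

Let $J$ be a gap. For each $x\in J\cap B_g(o,R)$, follow a geodesic from $x$ to $o$, and stop at the first vertex outside $J$. The resulting path $\pi_x$ has at most $R$ edges. Each of them has an endpoint in $J$, so none belongs to $F$. Call $x$ \emph{left-going} if $\pi_x$ ends to the left of $J$, and \emph{right-going} otherwise. Select the path of the rightmost left-going vertex of $J$ and the path of the leftmost right-going vertex of $J$, when these vertices exist.

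Let $F'$ consist of $F$ and the edges of the paths selected in all the gaps. Then
\[
|F'|+1\le|F|+1+2R\cdot2(|F|+1)\le(4R+1)^{k+1}.
\]
Let $x\in B_g(o,R)$ be neither $o$ nor an endpoint of an edge of $F'$. Then $x$ lies in a gap~$J$, and is covered by at least $k$ edges of $F$. By symmetry, we may assume that $x$ is left-going. The selected left-going path of $J$ starts at a vertex $u\ge x$, ends to the left of $x$, and does not visit $x$. One of its edges therefore covers $x$. This edge is in $F'\setminus F$, so $x$ is covered by at least $k+1$ edges of $F'$.
\end{proof}

\end{document}
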